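# A short proof of the Schmüdgen–Wagner classification for the Podleś spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmüdgen and Wagner classified the integrable ∗-representations of $\mathcal O(S^2_{qr})\rtimes\mathcal U_q(\mathrm{su}_2)$ by explicit formulas. They also showed that each irreducible one occurs exactly once in $\mathcal O(\mathrm{SU}_q(2))$. We give a short elementary proof of the full result, formulas included, for all $r\in[0,\infty]$ at once. It consists of evaluating one central element on highest weight vectors. The projective module description and the tensor product rule follow as corollaries.

## 1. The theorem

### 1.1 Setting

We use the conventions of [SW]. Fix $0<q<1$ and $r\in[0,\infty]$, and put $\lambda=q-q^{-1}$ and $[n]=(q^n-q^{-n})/\lambda$. Let $\lambda_\pm=\frac12\pm(r+\frac14)^{1/2}$ if $r<\infty$, and $\lambda_\pm=\pm1$ if $r=\infty$. Put
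$$\sigma=\lambda_++\lambda_-,\qquad \tau=-\lambda_+\lambda_- .$$
Thus $(\sigma,\tau)$ is $(1,r)$ or $(0,1)$, and $\lambda_+>0\ge\lambda_-$.

The ∗-algebra $\mathcal U=\mathcal U_q(\mathrm{su}_2)$ is generated by $E$, $F=E^*$ and an invertible $K=K^*$, with
$$KE=qEK,\qquad EF-FE=\lambda^{-1}(K^2-K^{-2}).$$
The Podleś sphere $\mathcal X=\mathcal O(S^2_{qr})$ is the ∗-algebra generated by $A=A^*$ and $B$, with
$$BA=q^2AB,\qquad B^*B=(\lambda_+-A)(A-\lambda_-),\qquad BB^*=(\lambda_+-q^2A)(q^2A-\lambda_-).\tag{1}$$
Put
$$x_{-1}=([2]/q)^{1/2}B,\qquad x_0=\sigma-q[2]A,\qquad x_1=-(q[2])^{1/2}B^*=-q\,x_{-1}^* .$$
The cross product $\mathcal X\rtimes\mathcal U$ is generated by $\mathcal X$ and $\mathcal U$, subject to
$$\begin{aligned}
KA&=AK, & EA&=AE+q^{-1/2}B^*K, & FA&=AF-q^{-3/2}BK,\\
KB&=q^{-1}BK, & EB&=qBE+q^{1/2}x_0K, & FB&=qBF,\\
KB^*&=qB^*K, & EB^*&=q^{-1}B^*E, & FB^*&=q^{-1}B^*F-q^{-1/2}x_0K .
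\end{aligned}\tag{2}$$

For $l\in\frac12\mathbb N_0$, the spin $l$ representation $T_l$ acts on a space $V_l$ with orthonormal basis $e^l_{-l},\dots,e^l_l$ by
$$Ke^l_k=q^ke^l_k,\quad Ee^l_k=c^l_ke^l_{k+1},\quad Fe^l_k=c^l_{k-1}e^l_{k-1},\qquad c^l_k=\sqrt{[l-k][l+k+1]}.\tag{3}$$
A ∗-representation of $\mathcal X\rtimes\mathcal U$ on an inner product space $D$ is *integrable* if its restriction to $\mathcal U$ is a direct sum of representations $T_l$. Direct sums are algebraic, as in [SW], and multiplicities may be infinite.

We use two standard facts about $\mathcal O=\mathcal O(\mathrm{SU}_q(2))$, which has counit $\varepsilon$ and Haar state $h$.

* **Peter–Weyl** [KS, Ch. 4]. The pairing of $\mathcal U$ with $\mathcal O$ is nondegenerate. For the inner product $(y,y')=h(y'^*y)$, the action $f\triangleright y=y_{(1)}\langle f,y_{(2)}\rangle$ is a ∗-representation of $\mathcal U$. It is the direct sum of the $T_l$, each with multiplicity $2l+1$.
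* **The embedding** [P, DK]. The sphere $\mathcal X$ is a right coideal ∗-subalgebra of $\mathcal O$, with $\varepsilon(A)=0$ and $\varepsilon(B)=\sqrt\tau$. The relations (2) express $fx=(f_{(1)}\triangleright x)f_{(2)}$ for this embedding.

So left multiplication and $\triangleright$ make $\mathcal O$ an integrable representation.

### 1.2 Statement

For $j\in\frac12\mathbb Z$ put
$$z_j=q^{2j}\lambda_++q^{-2j}\lambda_- .$$
These numbers strictly decrease with $j$. For $l\in|j|+\mathbb N_0$ define $\alpha_{l,j}>0$ and $\beta_{l,j}$ by
$$\alpha_{l,j}^2=\frac{[2]\,(z_{-l-1}-z_j)(z_j-z_{l+1})}{\lambda^2[2l+2][2l+3]},\qquad
\beta_{l,j}=\frac{[2]z_j-(q^{2l+1}+q^{-2l-1})\sigma}{q\lambda[2l+2]} .\tag{4}$$
With $j$ fixed, write $\tilde\alpha_l=\alpha_{l,j}/\sqrt{[2l+1][2l+2]}$ and $\tilde\beta_l=\beta_{l,j}/[2l]$. Since $\beta_{0,0}=0$, we set $\tilde\beta_0=0$.

Let $D_j=\bigoplus_{l\in|j|+\mathbb N_0}V_l$. With $m=l-k$ and $n=l+k$, consider the following operators on $D_j$, omitting terms whose basis vector does not exist:
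$$\begin{aligned}
x_{-1}e^l_k={}&q^{n}\sqrt{[m+1][m+2]}\,\tilde\alpha_l\,e^{l+1}_{k-1}+q^k\sqrt{[2][m+1][n]}\,\tilde\beta_l\,e^l_{k-1}\\
&-q^{-m-1}\sqrt{[n-1][n]}\,\tilde\alpha_{l-1}\,e^{l-1}_{k-1},\\[4pt]
x_0e^l_k={}&q^k\sqrt{[2][m+1][n+1]}\,\tilde\alpha_l\,e^{l+1}_k+\big([2l]-q^{n+1}[2][m]\big)\tilde\beta_l\,e^l_k\\
&+q^k\sqrt{[2][m][n]}\,\tilde\alpha_{l-1}\,e^{l-1}_k,\\[4pt]
x_1e^l_k={}&q^{-m}\sqrt{[n+1][n+2]}\,\tilde\alpha_l\,e^{l+1}_{k+1}-q^{k+2}\sqrt{[2][m][n+1]}\,\tilde\beta_l\,e^l_{k+1}\\
&-q^{n+1}\sqrt{[m-1][m]}\,\tilde\alpha_{l-1}\,e^{l-1}_{k+1}.
\end{aligned}\tag{5}$$

**Theorem** (Schmüdgen–Wagner).

1. Formulas (3) and (5) define an irreducible integrable ∗-representation $\pi_j$ on $D_j$. The $\pi_j$, $j\in\frac12\mathbb Z$, are pairwise inequivalent.
2. Every integrable ∗-representation is unitarily equivalent to $\bigoplus_j1\otimes\pi_j$ on $\bigoplus_j\mathcal K_j\otimes D_j$, for inner product spaces $\mathcal K_j$ that are unique up to unitary isomorphism. A summand is irreducible if and only if $\dim\mathcal K_j=1$.
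3. There is an orthogonal decomposition $\mathcal O=\bigoplus_jM_j$ with $M_j$ unitarily equivalent to $\pi_j$.

Parts 1 and 2 are [SW, Theorem 4.1], whose $\pi_j^\pm$ is our $1\otimes\pi_{\pm j}$. The appendix matches the constants. Part 3 is the realization given by [SW, Theorem 3.1 and Proposition 4.6].

### 1.3 Earlier proofs, and what is new

The proof in [SW] is the only derivation of the full statement that I know. It is, for example, the source quoted for the formulas in [DDLW]. It introduces five families of unknown operators and solves recursions in the weight. It then runs an induction on the spin, using polar decompositions and quadratic operator equations. Existence rests on a check of the defining relations, which is omitted as "lengthy and tedious". The identification of $M_j$ with $\pi_j$ uses results from [MS] and [BM], and a tensor product decomposition obtained from Clebsch–Gordan coefficients.

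There are also structural routes to the list of irreducible modules.

* One can combine Takeuchi's equivalence [T] with the theorems of Müller and Schneider [MS] on faithful flatness and on the quotient coalgebra. Chirvasitu [C] proved faithful flatness for all coideal ∗-subalgebras of CQG algebras.
* One can use equivariant Hilbert modules, as in De Commer [DC] and De Commer–Yamashita [DY].

These routes rest on general theory, and (5) still requires a separate computation.

**The new contribution is the proof.** It uses a central element $Z$ in three ways.

* Modulo the range of $B^*$, the relation for $B^*B$ becomes a quadratic equation for $Z$. This decomposes any integrable representation.
* The relation for $BB^*$ gives the constant $\alpha_{l,j}$ from a single inner product.
* On $\mathcal O$, the counit turns $Z$ into a three-term recurrence. A dimension count then gives existence, multiplicity one and the labelling together.

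No relation has to be checked on (5). The proof uses no analysis, no Clebsch–Gordan coefficients, no flatness or Morita theory, and no representation theory of $\mathcal X$.

I do not claim $Z$ itself as new. It is a $q$-analogue of the helicity, or monopole charge, $\mathbf x\cdot\mathbf J$. Such Casimirs for $q$-Euclidean algebras appear in [F] and [B], and an expression of the same shape is the coaction on the Casimir element in [DC, §1.5].

Sections 2–5 prove the Theorem. Section 6 recovers the remaining assertions of [SW, Theorem 3.1] and the tensor product rule [SW, Proposition 4.4].

## 2. The central element

Let $C=\lambda^2FE+qK^2+q^{-1}K^{-2}$ be the Casimir element, which is self-adjoint and central in $\mathcal U$. Define
$$Z=qAC+x_0K^2+\lambda\big(q^{-1/2}BE+q^{1/2}B^*F\big)K .\tag{6}$$
Put $Q=BEK$, so that $Q^*=FB^*K$. By the last relation in (2),
$$Z=qAC+q^2x_0K^2+q^{-1/2}\lambda\,(Q+q^2Q^*).\tag{7}$$

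**Lemma 1.** *$Z$ is self-adjoint and central in $\mathcal X\rtimes\mathcal U$.*

*Proof.* The first row of (2) gives $[C,A]=q^{-1/2}\lambda^2(Q^*-Q)$. Since $1-q^2=-q\lambda$, equation (7) gives
$$Z^*-Z=q[C,A]+q^{-1/2}\lambda(1-q^2)(Q^*-Q)=0 .$$

Next, $QA-q^2AQ=q^{-1/2}BB^*K^2$ is self-adjoint. This says that $(Q+q^2Q^*)A=A(Q^*+q^2Q)$. By (7), $ZA=AZ^*=AZ$.

Clearly $Z$ commutes with $K$. The commutators of $E$ with the four terms of (6) are, in order,
$$q^{1/2}B^*KC,\qquad -q^{1/2}[2]B^*K^3-q\lambda x_0EK^2,\qquad q\lambda x_0EK^2,\qquad q^{1/2}\lambda B^*K(q^{-1}EF-qFE).$$
Their sum is
$$q^{1/2}B^*K\big(C-[2]K^2+\lambda(q^{-1}EF-qFE)\big)=0 .$$
Taking adjoints, $Z$ also commutes with $F$. By the first row of (2), $A$ and $\mathcal U$ generate the cross product. ∎

## 3. Highest weight vectors

Let $D$ be an integrable representation and put
$$H_l=\{v\in D: Ev=0,\ Kv=q^lv\},\qquad H_{l,j}=\{v\in H_l:Zv=z_jv\}.$$
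By integrability, $H_l=0$ for $l<0$, and $D\cong\bigoplus_lH_l\otimes V_l$ unitarily as a $\mathcal U$-module. Also $ZH_l\subset H_l$ and $B^*H_l\subset H_{l+1}$.

For $v\in H_l$, equations (6) and (7) read
$$Zv=\big(q^{2l}\sigma-\lambda[2l]A\big)v+q^{l+1/2}\lambda B^*Fv,\tag{8}$$
$$Zv=\big(q^{2l+2}\sigma-\lambda[2l+2]q^2A\big)v+q^{l+3/2}\lambda FB^*v.\tag{9}$$
We shall combine these with the identity
$$q^{2l}\sigma-z_{\pm l}=\lambda[2l]\lambda_\mp .\tag{10}$$

**Lemma 2.** *$B^*$ is injective on $D$, and $H_l\cap B^*D=B^*H_{l-1}$.*

*Proof.* By (1),
$$BB^*=q^2B^*B+(1-q^2)(\tau+q^2A^2).$$
So by positivity, $B^*u=0$ forces $Bu=Au=\tau u=0$. Since $E$ preserves $\ker B^*$, also $BEu=0$. Hence $0=(EB-qBE)u=q^{1/2}\sigma Ku$. As $(\sigma,\tau)\ne(0,0)$, we get $u=0$.

If $B^*u\in H_l$, then $B^*$ kills $Eu$ and $(K-q^{l-1})u$. Thus $u\in H_{l-1}$. ∎

**Lemma 3.** *There is an orthogonal decomposition $H_l=H_{l,-l}\oplus H_{l,-l+1}\oplus\dots\oplus H_{l,l}$. For the summands with $|j|<l$, the map $B^*:H_{l-1,j}\to H_{l,j}$ is bijective.*

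*Proof.* Work modulo the subspace $B^*D$, which is invariant under $A$. By (8) and (10), every $v\in H_l$ satisfies
$$(Z-z_{\pm l})v\equiv\lambda[2l](\lambda_\mp-A)v .$$
Applying this twice gives
$$(Z-z_l)(Z-z_{-l})v\equiv\lambda^2[2l]^2(\lambda_--A)(\lambda_+-A)v=-\lambda^2[2l]^2B^*Bv\equiv0 .$$
For $l=0$ one application already gives $(Z-z_0)v\equiv0$. Put $p_0(t)=t-z_0$, and $p_l(t)=(t-z_l)(t-z_{-l})$ for $l>0$. By Lemma 2,
$$p_l(Z)H_l\subset B^*H_{l-1}.\tag{11}$$

Since $Z$ commutes with $B^*$, induction shows that $(Z-z_{-l})(Z-z_{-l+1})\cdots(Z-z_l)$ kills $H_l$. The $z_j$ are distinct and $Z$ is symmetric, so the orthogonal decomposition follows.

If $|j|<l$, then $p_l(z_j)\neq0$, so (11) gives $H_{l,j}\subset B^*H_{l-1}$. As $B^*$ is injective and commutes with $Z$, it maps $H_{l-1,j}$ bijectively onto $H_{l,j}$. ∎

**Lemma 4.** *For $l\in|j|+\mathbb N_0$ and $v\in H_{l,j}$,*
$$x_0v=\beta_{l,j}v+\frac{q^l\sqrt{[2]}}{[2l+2]}\,Fx_1v,\qquad \|x_1v\|=\alpha_{l,j}\|v\| .$$

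*Proof.* For the first formula, solve (9) for $Av$ and substitute into $x_0=\sigma-q[2]A$.

For the second, put $w=q^{l+3/2}\lambda FB^*v$. Since $Ev=0$, we have $w\perp v$. Since $B^*v\in H_{l+1}$, we have $\|w\|^2=q^{2l+3}\lambda^2[2l+2]\,\|B^*v\|^2$. By (9) and (10),
$$\begin{aligned}
\lambda[2l+2](\lambda_+-q^2A)v&=(z_j-z_{-l-1})v-w,\\
\lambda[2l+2](q^2A-\lambda_-)v&=(z_{l+1}-z_j)v+w .
\end{aligned}$$
Take the inner product of these two equations and use the relation for $BB^*$:
$$\lambda^2[2l+2]^2\|B^*v\|^2=(z_{-l-1}-z_j)(z_j-z_{l+1})\|v\|^2-\|w\|^2 .$$
The claim follows from $[2l+2]+q^{2l+3}=q[2l+3]$ and $\|x_1v\|^2=q[2]\,\|B^*v\|^2$. ∎

## 4. The formulas

Put $\mathcal K_j=H_{|j|,j}$. This is an orthogonal summand of $H_{|j|}$, so it is a Hilbert space whenever $H_{|j|}$ is, as in [SW].

For $\xi\in\mathcal K_j$ and $l\in|j|+\mathbb N_0$ define
$$\xi^{|j|}_{|j|}=\xi,\qquad \xi^{l+1}_{l+1}=\alpha_{l,j}^{-1}x_1\xi^l_l,\qquad \xi^l_{k-1}=(c^l_{k-1})^{-1}F\xi^l_k\quad(k>-l).$$
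By Lemmas 3 and 4, $\xi\mapsto\xi^l_l$ is an isometry of $\mathcal K_j$ onto $H_{l,j}$. Hence
$$\bigoplus_j\mathcal K_j\otimes D_j\longrightarrow D,\qquad \xi\otimes e^l_k\mapsto\xi^l_k,\tag{12}$$
is a unitary isomorphism of $\mathcal U$-modules. We show that the vectors $\xi^l_k$ satisfy (5). We use two relations from (2):
$$Ex_{-1}-qx_{-1}E=\sqrt{[2]}\,x_0K,\qquad x_{-1}F=q^{-1}Fx_{-1}.\tag{13}$$

**The operator $x_{-1}$ at $k=l$.** Let $y=x_{-1}\xi^l_l$. By (13), Lemma 4 and (3),
$$Ey=q^l\sqrt{[2]}\,x_0\xi^l_l=E\Big(q^{2l}\sqrt{[2]}\,\tilde\alpha_l\,\xi^{l+1}_{l-1}+q^l\sqrt{[2][2l]}\,\tilde\beta_l\,\xi^l_{l-1}\Big).$$
So $y$ is the vector in parentheses, which is orthogonal to $H_{l-1}$, plus some $y'\in H_{l-1}$. For $\eta\in\mathcal K_i$ with $l-1\in|i|+\mathbb N_0$,
$$(y',\eta^{l-1}_{l-1})=-q^{-1}(\xi^l_l,x_1\eta^{l-1}_{l-1})=-q^{-1}\alpha_{l-1,i}\,\delta_{ij}\,(\xi,\eta).$$
Thus $y'=-q^{-1}\alpha_{l-1,j}\,\xi^{l-1}_{l-1}$ if $l>|j|$, and $y'=0$ if $l=|j|$. This is the first formula of (5) at $k=l$.

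**The operator $x_{-1}$ at lower weights.** By (13), for $k>-l$,
$$x_{-1}\xi^l_{k-1}=q^{-1}\big([m+1][n]\big)^{-1/2}Fx_{-1}\xi^l_k .$$
The operator $F$ lowers $\xi^{l+1}_{k-1}$, $\xi^l_{k-1}$ and $\xi^{l-1}_{k-1}$ with the respective factors
$$\sqrt{[m+3][n]},\qquad\sqrt{[m+2][n-1]},\qquad\sqrt{[m+1][n-2]} .$$
So the formula for $(k,m,n)$ turns, term by term, into the formula for $(k-1,m+1,n-1)$.

**The operator $x_1$.** Its formula is the transpose of the one just proved, multiplied by $-q$, because $x_1=-qx_{-1}^*$.

**The operator $x_0$.** By (13),
$$q^k\sqrt{[2]}\,x_0\xi^l_k=Ex_{-1}\xi^l_k-q\sqrt{[m][n+1]}\;x_{-1}\xi^l_{k+1}.$$
The right side is a combination of $\xi^{l+1}_k$, $\xi^l_k$ and $\xi^{l-1}_k$. Its first two coefficients are
$$q^n\big([m+2]-q^2[m]\big)\sqrt{[m+1][n+1]}\,\tilde\alpha_l,\qquad q^k\sqrt{[2]}\,\big([m+1][n]-q^2[m][n+1]\big)\tilde\beta_l .$$
The addition rule $[u+v]=q^{-u}[v]+q^v[u]$ gives
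$$[m+2]-q^2[m]=q^{-m}[2],\qquad [m+1][n]-q^2[m][n+1]=[2l]-q^{n+1}[2][m].$$
This yields the first two coefficients of $x_0$ in (5). The third follows from the first because $x_0$ is symmetric.

## 5. Existence and multiplicity one

Now take $D=\mathcal O$. Since $\varepsilon$ is multiplicative, (6) gives
$$\varepsilon(Zy)=\varepsilon(W\triangleright y),\qquad W=\sigma K^2+\lambda\sqrt\tau\,\big(q^{-1/2}E+q^{1/2}F\big)K .\tag{14}$$

Fix $j$ and $l\in|j|+\mathbb N_0$. For $v=\xi^l_l\in H_{l,j}$ put $t_k=\varepsilon(\xi^l_k)$. These numbers determine $\langle f,v\rangle=\varepsilon(f\triangleright v)$ for all $f\in\mathcal U$, so they determine $v$. By (14),
$$(z_j-\sigma q^{2k})\,t_k=\lambda\sqrt\tau\,q^k\big(q^{-1/2}c^l_k\,t_{k+1}+q^{1/2}c^l_{k-1}\,t_{k-1}\big),$$
where $t_{\pm(l+1)}=0$.

If $\tau>0$, this recurrence determines every $t_k$ from $t_l$. If $\tau=0$, it says $(q^{2j}-q^{2k})t_k=0$, so only $t_j$ can be nonzero. In both cases $\dim H_{l,j}\le1$.

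By Peter–Weyl, $\dim H_l=2l+1$, and the decomposition in Lemma 3 has exactly $2l+1$ summands. Therefore every summand has dimension one. In particular, $\dim\mathcal K_j=1$ for every $j$.

**Proof of the Theorem.** Put $M_j=\ker(Z-z_j)\subset\mathcal O$. By Section 4 and the dimension count, $\mathcal O$ is the orthogonal sum of the $M_j$, and the generators act on an orthonormal basis of $M_j$ by (3) and (5). So these formulas define an integrable ∗-representation $\pi_j$, and part 3 holds. The $\pi_j$ are pairwise inequivalent because $\pi_j(Z)=z_j$.

An invariant subspace of $D_j$ is a sum of some of the $V_l$. Since all $\alpha_{l,j}$ are nonzero, (5) shows that along with $V_l$ it contains $V_{l+1}$, and also $V_{l-1}$ if $l>|j|$. So $\pi_j$ is irreducible, which completes part 1.

For any integrable $D$, the map (12) is the equivalence in part 2. In any such decomposition, $\mathcal K_j$ is recovered as $H_{|j|,j}$, which gives uniqueness. If $\dim\mathcal K_j>1$, then a splitting $\mathcal K_j=\mathbb C\xi\oplus\xi^\perp$ shows that $1\otimes\pi_j$ is reducible. ∎

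## 6. Corollaries

This section is not needed for the Theorem. We use the Hopf structure
$$\Delta K=K\otimes K,\qquad \Delta E=E\otimes K+K^{-1}\otimes E,\qquad \Delta F=F\otimes K+K^{-1}\otimes F,$$
with $S(K)=K^{-1}$, $S(E)=-qE$ and $S(F)=-q^{-1}F$. The matrix $t=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ of generators of $\mathcal O$ pairs with $K,E,F$ to give $\operatorname{diag}(q^{-1/2},q^{1/2})$ and the matrix units $e_{21},e_{12}$, respectively. Put $y\triangleleft f=\langle f,y_{(1)}\rangle y_{(2)}$. The two actions satisfy
$$(f\triangleright y)^*=S(f)^*\triangleright y^*,\qquad (y\triangleleft f)^*=y^*\triangleleft S(f)^* .$$

Let $s=\sqrt\tau/\lambda_+$. Following [BM, SW], define for $j\ge0$
$$u_j=(d+q^{-1}sb)\cdots(d+q^{-2j}sb),\qquad w_j=(a-qsc)\cdots(a-q^{2j}sc),\qquad u_{-j}=E^{2j}\triangleright w_j .$$

**Corollary.**

**(a)** $M_j=\{y\in\mathcal O:y\triangleleft W=z_jy\}$, and $M_0=\mathcal X$.

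**(b)** The normalizations $v^l_{kj}$ of the vectors $F^{l-k}\triangleright(x_1^{l-|j|}u_j)$ form an orthonormal basis of $M_j$, on which (3) and (5) hold. Each of them is cyclic.

**(c)** Let $\mathbf v$ be the column with entries $[2|j|+1]^{-1/2}q^{-k}v^{|j|}_{kj}$, for $k=-|j|,\dots,|j|$. Then $P_j=\mathbf v\mathbf v^*$ is an orthogonal projection with entries in $\mathcal X$. The map $\mathbf x\mapsto\mathbf x\mathbf v$ is an isomorphism $\mathcal X^{2|j|+1}P_j\to M_j$ of left $\mathcal X$-modules.

**(d)** Let $\mathcal X^+=\mathcal X\cap\ker\varepsilon$, and let $\rho:\mathcal O\to\mathcal O/\mathcal X^+\mathcal O$ be the quotient coalgebra map. The elements $g_j=\rho(u_j)$ and $g_{-j}=\rho(w_j)$, $j\ge0$, form a basis of group-like elements, and
$$M_j=\{y:(\rho\otimes\mathrm{id})\Delta y\in g_j\otimes\mathcal O\}.$$
So our $M_j$ are the Hopf modules of [MS, SW].

**(e)** $\pi_j\otimes T_l\cong\pi_{j-l}\oplus\pi_{j-l+1}\oplus\dots\oplus\pi_{j+l}$, where $\mathcal X$ acts on the first factor and $\mathcal U$ acts through $\Delta$.

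The element $W-\sigma$ is a nonzero multiple of the twisted primitive element $X_r$ of [K, DK]. Thus (a) also recovers Koornwinder's computation of its spectrum.

*Proof.* **(a)** By centrality and (14),
$$\langle f,Zy\rangle=\varepsilon\big(Z(f\triangleright y)\big)=\langle Wf,y\rangle=\langle f,y\triangleleft W\rangle .$$
So $Zy=y\triangleleft W$. In particular $Z1=\sigma=z_0$. Hence $\mathcal X$ is a nonzero submodule of the irreducible $M_0$, and equals it.

**(b)** Put $W_j=W+(z_j-\sigma)K^2$. Since $\Delta W=W\otimes K^2+1\otimes(W-\sigma K^2)$,
$$Z(yy')=y\,(y'\triangleleft W_j)\qquad(y\in M_j,\ y'\in\mathcal O).\tag{15}$$
We have $t\triangleleft W_j=\langle W_j,t\rangle\,t$, where
$$\langle W_j,t\rangle=\begin{pmatrix}q^{-1}z_j&q\lambda\sqrt\tau\\ q^{-1}\lambda\sqrt\tau&qz_j\end{pmatrix}.$$
The rows $\omega_+=(q^{-2j-1}s,\,1)$ and $\omega_-=(1,\,-q^{1-2j}s)$ are left eigenvectors of this matrix, with eigenvalues $z_{j\pm1/2}$. This follows from $s\lambda_+=\sqrt\tau$, $s\sqrt\tau=-\lambda_-$ and
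$$z_{j\pm1/2}=q^{\pm1}z_j\mp\lambda q^{-2j}\lambda_-=q^{\mp1}z_j\pm\lambda q^{2j}\lambda_+ .$$
Let $L_j^\pm$ be the span of the two entries of $\omega_\pm t$. It is a copy of $T_{1/2}$ under $\triangleright$, and (15) gives
$$M_jL_j^\pm\subset M_{j\pm1/2}.\tag{16}$$

Hence $u_j\in M_j$ and $w_j\in M_{-j}$ for $j\ge0$. Both have counit $1$, so they are nonzero. As products of highest, respectively lowest, weight vectors, they are a highest and a lowest weight vector of spin $j$. Thus $u_j$ spans $\mathcal K_j$ for every $j\in\frac12\mathbb Z$. Now apply Section 4 with $\xi=u_j/\|u_j\|$. Cyclicity follows from irreducibility.

**(c)** Let $y,y'\in M_j$ and $f=(W-z_j)K^{-2}$. Then $y'\triangleleft f=0$ and $S(f)^*=\sigma-W_j$. So $y'^*\triangleleft W_j=\sigma y'^*$, and (15) gives $yy'^*\in M_0$. That is,
$$M_jM_j^*\subset\mathcal X .$$

The identity $\mathbf v^*\mathbf v=1$ follows by the telescoping argument of [SW]. Write $l=|j|$ and $v_k=v^l_{kj}$. Then
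$$E\triangleright(q^{-2k}v_k^*v_k)=\theta_k-\theta_{k-1},\qquad \theta_k=q^{-k}c^l_k\,v_k^*v_{k+1},\qquad\theta_l=\theta_{-l-1}=0 .$$
So $\mathbf v^*\mathbf v$ is a highest weight vector of weight $0$, hence a scalar. Its value is $h(\mathbf v^*\mathbf v)=[2l+1]^{-1}\sum_kq^{-2k}=1$.

Thus $P_j$ is an orthogonal projection over $\mathcal X$, and $y\mapsto y\mathbf v^*$ is inverse to $\mathbf x\mapsto\mathbf x\mathbf v$.

**(d)** The quotient is $\bigoplus_jM_j/\mathcal X^+M_j$. For $y\in M_j$, the identity $y=(y\mathbf v^*)\mathbf v$ gives $\rho(y)=\varepsilon(y)\,\varepsilon(\mathbf v^*)\rho(\mathbf v)$. Since $u_j$ and $w_j$ have counit $1$ for $j\ge0$, this says $\rho(y)=\varepsilon(y)g_j$. Each $g_j$ has counit $1$, so the $g_j$ form a basis.

By (a), $\Delta M_j\subset M_j\otimes\mathcal O$. Hence $(\rho\otimes\mathrm{id})\Delta y=g_j\otimes y$ for $y\in M_j$. This gives the description of $M_j$, and applying $\mathrm{id}\otimes\rho$ shows that $g_j$ is group-like.

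**(e)** By (16), multiplication $M_j\otimes L_j^\pm\to M_{j\pm1/2}$ is a module map. It is nonzero because $\varepsilon$ vanishes on neither factor. By the Theorem, both $\pi_{j\pm1/2}$ occur in the integrable representation $\pi_j\otimes T_{1/2}$.

The rule $T_l\otimes T_{1/2}\cong T_{l-1/2}\oplus T_{l+1/2}$, with $T_{-1/2}=0$, shows that these two summands exhaust the spin multiplicities. This proves the case $l=\frac12$. The same rule gives the general case by induction on $l$, comparing the multiplicities of the $\pi_i$ in $(\pi_j\otimes T_l)\otimes T_{1/2}$ and $\pi_j\otimes(T_l\otimes T_{1/2})$. ∎

## Appendix: the constants in the form of [SW]

Use the identity $\lambda^2[u][v]=q^{u+v}+q^{-u-v}-q^{u-v}-q^{v-u}$, and let $j\geq 0$.

For $r<\infty$ put $R=(r+\frac14)^{1/2}$. Then $z_{\pm j}=\frac12(q^{2j}+q^{-2j})\pm\lambda[2j]R$, and (4) becomes
$$\beta_{l,\pm j}=\frac{[2j](q^{-2}\lambda_\pm-\lambda_\mp)-(1-q^{-2})[l-j][l+j+1]}{[2l+2]},$$
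$$\alpha_{l,\pm j}^2=\frac{[2]\Big([2l+2]^2R^2-\big(\tfrac12(q^{-1}-q)[l-j+1][l+j+1]\pm[2j]R\big)^2\Big)}{[2l+2][2l+3]} .$$

For $r=\infty$ we have $z_{\pm j}=\pm\lambda[2j]$, and (4) becomes
$$\beta_{l,\pm j}=\pm\frac{[2][2j]}{q[2l+2]},\qquad \alpha_{l,\pm j}^2=\frac{[2][2l+2j+2][2l-2j+2]}{[2l+2][2l+3]} .$$

So $\beta_{l,\pm j}$ and $\alpha_{l,\pm j}$ are the numbers $\beta^0(l,l)^\pm_j$ and $\alpha^+(l,l)^\pm_j$ of [SW, Theorem 4.1]. (In the arXiv version, the parameter $r$ is printed as $c$ in the formula for $\alpha^+$.)
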